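\documentclass[a4paper,11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\ve}{\mathbf e}
\newcommand{\spt}{{\rm spt}\,}
\allowdisplaybreaks[1]

\title[Mean curvature flow of grain boundaries]{A short existence proof for the
mean curvature flow of grain boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma_0\subset\R^{n+1}$ be a closed countably $n$-rectifiable set of at most
exponential area growth which separates space into $N\geq 2$ open grains. Kim and
Tonegawa proved that there is an integral Brakke flow starting from $\Gamma_0$ whose
space-time support bounds continuously moving open grains. We give a short proof of
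this theorem by elliptic regularization. A one-sided vertical variation of a
minimizing partition gives one inequality which contains the motion law, the initial
condition and all a priori estimates. Apart from basic measure theory and sets of
finite perimeter, the only tool is Allard's compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}
Hypersurfaces in $\R^{n+1}$ move by mean curvature flow (MCF) when their normal
velocity equals their mean curvature vector. A basic example is the motion of grain
boundaries in a metal, where many regions meet along junctions and some of them
disappear in the course of time. Brakke \cite{Brakke} introduced a weak form of the
flow, an inequality for a family of varifolds, which remains meaningful through such
events. A flow which vanishes at once also satisfies this inequality, so an existence
theorem has to include a mechanism that keeps the surface from vanishing. Kim and
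Tonegawa \cite{KimT} supplied one by moving the grains together with their boundaries.
In rough form, their result is the following.

\begin{thm}\label{rough}
Let $n\geq1$ and let $\Gamma_0\subset\R^{n+1}$ be a closed countably $n$-rectifiable set
such that $\Ha^n(\Gamma_0\cap B_r)$ grows at most exponentially in $r$. Let
$\R^{n+1}\setminus\Gamma_0$ be the disjoint union of non-empty open sets
$E_{0,1},\ldots,E_{0,N}$, $N\geq2$. Then there are an integral Brakke flow starting from
$\Gamma_0$ and, for every $t\geq0$, disjoint open sets $E_1(t),\ldots,E_N(t)$ with
$E_i(0)=E_{0,i}$. These sets depend continuously on $t$ in $L^1_{loc}$, and for $t>0$ the
complement of their union is the time $t$ slice of the space-time support of the flow.
\end{thm}

The aim of this paper is to give a short and complete proof of this theorem, including
all the assertions of its precise form \cite[Theorem 3.2, Proposition 3.4 and
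Theorem 3.5]{KimT}.

We first review the known constructions. The scheme of \cite{KimT}, which goes back to
\cite{Brakke}, alternates Lipschitz deformations with motion by a smoothed mean
curvature. Only the smoothed first variation is controlled, and so the rectifiability
and integrality theorems of Allard \cite{Allard} have to be proved anew. An exposition is
given in \cite{Tbook}, and Stuvard and Tonegawa \cite{ST} refined the scheme to obtain a
flow which is also a BV solution. Laux and Takasao \cite{LT} obtained rectifiable
multiphase Brakke flows on the torus from a system of Allen--Cahn equations. For two
phases, De Gennaro and Stuvard \cite{DS} obtained integral Brakke flows from minimizing
movements in low dimensions.

The work closest to ours is Ilmanen's elliptic regularization \cite{Ilmanen}, and its
extension by Schulze and White \cite{SW} to piecewise smooth clusters by means of flat
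chains with coefficients in a group. There one minimizes area with the weight
$\exp(-z/\e)$ in $\R^{n+1}\times[0,\infty)$ and obtains a translating soliton. Its mass is
estimated by slicing. The compactness theorem for Brakke flows, which relies on Allard's
theorem and on Brakke's perpendicularity theorem, gives a limit flow in $\R^{n+2}$. One
then splits off a line and identifies the initial datum. To reach Theorem \ref{rough}
along this route, one would in addition have to deal with infinite area and to construct
the open grains.

We use Ilmanen's functional, and shorten the rest of the argument in three ways.
\begin{itemize}
\item[(i)] We minimize among partitions of $\R^{n+2}$ which agree with the cylinder over
the initial partition outside a region $\{|x|<1/\e,\ z>0\}$. Every upward deformation
respects this constraint, even if it crosses the bottom or the side of the region. The
resulting inequality \eqref{key} holds in all of $\R^{n+2}$. The initial condition and
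the case of infinite area therefore need no separate argument.
\item[(ii)] We weight area by the squared length of the tangential part of the vertical
unit vector and average over a slab of unit height. This gives measures on $\R^{n+1}$
which satisfy a Brakke-type inequality with no error term. We pass to the limit in it
directly, without slicing and without the compactness theorem for Brakke flows or the
perpendicularity theorem.
\item[(iii)] We estimate the size of the support by integrating a Gaussian lower bound
over the center of the Gaussian. This replaces the density ratio bounds and the clearing
out and barrier lemmas used in \cite[Section 10]{KimT}.
\end{itemize}

Several ingredients are borrowed. The translation of the minimizer, the averaging in $z$
and the splitting of the limit are Ilmanen's \cite[Section 8]{Ilmanen}, and \eqref{key}
is a local, one-sided form of his identities in \cite[Section 4]{Ilmanen}. Inner
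variations in time are a familiar source of energy estimates for exponentially weighted
functionals, as in Serra and Tilli \cite{SeT}. For a single set, a cylinder is also
prescribed in $\{z<0\}$ by Antonini, De Rosa, Morini and Stuvard \cite{ADMS}. Tashiro
\cite{Tashiro} applied Hutchinson's measure-function pairs \cite{Hutchinson} to elliptic
regularization. Our use of Fatou's lemma follows \cite[Section 7]{Ilmanen} and
\cite[Section 9]{KimT}, and the Gaussian lower bound is a standard consequence of
Huisken's formula \cite{Huisken}. We prove what we need of these arguments, and no
theorem about MCF is assumed.

Section \ref{prelim} lists the results that we quote, and Section \ref{results} contains
the precise statements. The approximate flows are constructed in Section \ref{approx}
and their limit is taken in Section \ref{limit}. Integrality is proved in Section
\ref{integrality} and Brakke's inequality in Section \ref{brakke}. Section \ref{grains}
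treats the support and the grains, and Section \ref{comments} adds two remarks.

\section{Notation and preliminaries}\label{prelim}
\subsection{Basic notation}
We set $\R^+:=[0,\infty)$. Open and closed balls in $\R^{n+1}$ are $U_r(x)$ and $B_r(x)$,
with the center omitted when it is $0$. Lebesgue and Hausdorff measures are $\Le^k$ and
$\Ha^k$, and $\lambda(\phi):=\int\phi\,d\lambda$. Points of $\R^{n+2}=\R^{n+1}\times\R$ are
written $p=(x,z)$, and $\ve:=(0,1)$. Vectors in $\R^{n+1}$ are regarded as horizontal
vectors in $\R^{n+2}$. The full derivative is $D$, and $\nabla$ is the derivative in $x$
alone. A plane $S$ is identified with the orthogonal projection onto it, and
$S^\perp:=I-S$.

\subsection{Varifolds}
We use the terminology of \cite{Allard,Simon} for $k$-varifolds in an open set
$O\subset\R^{k+1}$. The weight of $V$ is $\|V\|$, its first variation is
$\delta V(g):=\int S\cdot Dg\,dV$, and $|\Gamma|$ is the unit density varifold of a
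countably rectifiable set $\Gamma$. We say that $V$ has generalized mean curvature
$h=h(\cdot,V)$ if $\delta V(g)=-\int h\cdot g\,d\|V\|$ for all $g\in C^1_c(O;\R^{k+1})$. A
Radon measure $\lambda$ has the tangent plane $S$ with multiplicity $\theta>0$ at $p$ if
\begin{equation}\label{tangent}
\lim_{r\to0}r^{-k}\int\psi\Big(\frac{q-p}{r}\Big)\,d\lambda(q)=\theta\int_S\psi\,d\Ha^k
\quad\mbox{for all }\psi\in C_c(\R^{k+1}).
\end{equation}

\begin{thm}[{\cite[11.6, 11.8]{Simon}}]\label{rect}
A Radon measure $\lambda$ is the weight of an integral $k$-varifold if and only if it has
a tangent plane with integer multiplicity at $\lambda$-a.e.\ point. This varifold is
unique, and its planes are the tangent planes of $\lambda$.
\end{thm}

\begin{thm}[{Allard \cite[6.4]{Allard}}]\label{allard}
Let $W_j$ be integral $k$-varifolds in $O$ such that
$\limsup_j(\|W_j\|+\|\delta W_j\|)(O')<\infty$ for every open $O'\Subset O$. Then a
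subsequence converges to an integral varifold.
\end{thm}

We also use the following consequence of the Cauchy--Schwarz inequality and the Riesz
representation theorem.

\begin{lemma}[{\cite[4.4.2]{Hutchinson}}]\label{pairs}
Let $\lambda_j\to\lambda$ be Radon measures on a locally compact subset of a Euclidean
space, and let $f_j$ be vector-valued functions such that $|f_j|^2\lambda_j$ is bounded on
each compact set, uniformly in $j$. Then there are $f\in L^2_{loc}(\lambda)$ and a
subsequence such that $f_j\lambda_j\to f\lambda$ as measures and
$\lambda(\psi|f|^2)\leq\liminf_j\lambda_j(\psi|f_j|^2)$ for every continuous $\psi\geq0$.
\end{lemma}

\subsection{Partitions}\label{partitions}
A {\it partition} of $O\subset\R^{k+1}$ is a family $\mathcal F=(F_1,\ldots,F_N)$ of sets of
locally finite perimeter with $\sum_i\chi_{F_i}=1$ a.e. Its {\it interface} is the
countably $k$-rectifiable set $M:=\cup_i\partial^*F_i$, where $\partial^*$ is the reduced
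boundary. By \cite[Theorem 4.17]{AFP}, $\Ha^k$-a.e.\ point of $M$ lies in exactly two of
the sets $\partial^*F_i$. Hence
\begin{equation}\label{interface}
\sigma_{\mathcal F}:=\Ha^k\lfloor_M=\frac12\sum_{i=1}^N\|D\chi_{F_i}\|,\qquad
\|D\chi_{F_i}\|\leq\sigma_{\mathcal F}.
\end{equation}
By the compactness and lower semicontinuity of perimeter \cite[Section 3.3]{AFP}, a
sequence of partitions whose measures $\sigma_{\mathcal F}$ are locally uniformly bounded
has a subsequence converging in $L^1_{loc}$ to a partition, and $\sigma_{\mathcal F}(\psi)$
is lower semicontinuous under this convergence for continuous $\psi\geq0$. If $\Psi$ is a
$C^1$ diffeomorphism equal to the identity outside a compact set, the interface of
$\Psi(\mathcal F)$ is $\Psi(M)$ up to an $\Ha^k$-null set \cite[Proposition 17.1]{Maggi}.
In an integral with respect to $\sigma_{\mathcal F}$, the letter $S$ stands for the tangent
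plane of $M$.

\section{Main results}\label{results}
\subsection{Weight function and initial data}
Fix $\Omega\in C^1(\R^{n+1})$ and $c_1\geq0$ with $0<\Omega\leq1$ and
$|\nabla\Omega|\leq c_1\Omega$. Then
\begin{equation}\label{omega}
\Omega(y)\leq\Omega(x)\exp(c_1|x-y|)\quad\mbox{for all }x,y.
\end{equation}
All the weights allowed in \cite{KimT} are of this type. Throughout the paper,
$\Gamma_0\subset\R^{n+1}$ is a closed countably $n$-rectifiable set with
$\int_{\Gamma_0}\Omega\,d\Ha^n<\infty$, and $E_{0,1},\ldots,E_{0,N}$ are disjoint non-empty
open sets with union $\R^{n+1}\setminus\Gamma_0$. We put
\begin{equation*}
m(t):=\exp(c_1^2t/2)\int_{\Gamma_0}\Omega\,d\Ha^n .
\end{equation*}
When $\Ha^n(\Gamma_0)<\infty$ one can take $\Omega=1$ and $c_1=0$. When
$\Ha^n(\Gamma_0\cap B_r)\leq C\exp(br)$ with $b\geq0$, one can take
$\Omega(x)=\exp(-(b+1)\sqrt{1+|x|^2})$. Theorem \ref{rough} is thus contained in the
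statements below.

\subsection{Existence theorems}
\begin{thm}\label{flow}
There is a family $\{V_t\}_{t\in\R^+}$ of $n$-varifolds in $\R^{n+1}$ such that:
\begin{itemize}
\item[(1)] $V_0=|\Gamma_0|$.
\item[(2)] For a.e.\ $t$, $V_t$ is integral and has generalized mean curvature
$h=h(\cdot,V_t)$ in $L^2(\Omega\|V_t\|)$.
\item[(3)] For every $t>0$, $\|V_t\|(\Omega)\leq m(t)$ and
$\int_0^t\|V_s\|(\Omega|h|^2)\,ds<\infty$.
\item[(4)] For all $0\leq t_1<t_2<\infty$ and $\phi\in C^1_c(\R^{n+1}\times\R^+;\R^+)$,
\begin{equation}\label{brakkeineq}
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int
\big(\partial_t\phi+h\cdot\nabla\phi-|h|^2\phi\big)\,d\|V_t\|\,dt.
\end{equation}
\end{itemize}
\end{thm}

For the flow that we construct, define $d\mu:=d\|V_t\|\,dt$ on $\R^{n+1}\times\R^+$ and
$\Sigma_t:=\{x:(x,t)\in\spt\mu\}$.

\begin{prop}\label{support}
For all $t>0$ and $R>0$, we have $\spt\|V_t\|\subset\Sigma_t$ and
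$\Ha^n(\Sigma_t\cap B_R)<\infty$.
\end{prop}

The grains, which prevent the flow from being trivial, are described next.

\begin{thm}\label{grainthm}
There are open sets $E_i(t)\subset\R^{n+1}$, for $1\leq i\leq N$ and $t\in\R^+$, such that
the following holds with $\Gamma(t):=\cup_i\partial E_i(t)$.
\begin{itemize}
\item[(1)] $E_i(0)=E_{0,i}$ and $\Gamma(0)=\Gamma_0$.
\item[(2)] For every $t$, the sets $E_1(t),\ldots,E_N(t)$ are disjoint.
\item[(3)] For every $t>0$, $\Sigma_t=\R^{n+1}\setminus\cup_iE_i(t)=\Gamma(t)$.
\item[(4)] For every $t$ and $i$,
$\|V_t\|\geq\frac12\sum_l\|\nabla\chi_{E_l(t)}\|\geq\|\nabla\chi_{E_i(t)}\|$.
\item[(5)] Each $S(i):=\{(x,t):x\in E_i(t)\}$ is open in $\R^{n+1}\times\R^+$.
\item[(6)] For all $0\leq t_1<t_2$ and all $i$,
$\int_{E_i(t_1)\triangle E_i(t_2)}\Omega\,dx\leq\sqrt2\,m(t_2)\sqrt{t_2-t_1}$.
\end{itemize}
\end{thm}

By (6) and the triangle inequality, the function
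$s\mapsto\Le^{n+1}((E_i(t)\triangle E_i(s))\cap B_r(x))$ is $\frac12$-H\"older continuous on
every interval $[0,T]$. This contains \cite[Theorem 3.5 (6)]{KimT}, where local
$\frac12$-H\"older continuity is obtained for $s>0$ and continuity at $s=0$.

\subsection{Outline of the proof}
We construct a partition of $\R^{n+2}$ whose interface is a translating soliton of speed
$1/\e$ in a large region, and we watch it pass through the fixed slab
$\R^{n+1}\times(-1,0)$. At time $0$ the slab contains exactly the cylinder over the initial
partition. At later times, the $L^2$ norm of the mean curvature in the slab is bounded on
average. The vertical component of the unit normal has size $\e$ times the mean
curvature, so the limit as $\e\to0$ is again a cylinder. Its cross-section is $V_t$.

\section{Construction of approximate flows}\label{approx}
Fix $\e\in(0,1)$. For a hyperplane $S\subset\R^{n+2}$ with unit normal $\nu$, define
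\begin{equation*}
H:=-\e^{-1}S^\perp\ve=-\e^{-1}(\nu\cdot\ve)\nu,\qquad a:=|S\ve|^2.
\end{equation*}
Since $S\ve=\ve+\e H$ and the horizontal part of $\nu$ has length $\sqrt a$, we have
\begin{equation}\label{algebra}
\begin{gathered}
a=1-\e^2|H|^2,\qquad H\cdot\ve=-\e|H|^2,\\
S\ve\cdot D\psi=a\,\partial_z\psi+\e H\cdot\nabla\psi,\qquad
|H\cdot\nabla\psi|\leq\sqrt a\,|H||\nabla\psi|
\end{gathered}
\end{equation}
for every $C^1$ function $\psi$.

\subsection{The minimizing partition}
The set $\Gamma_0$ has locally finite $\Ha^n$ measure and contains each $\partial E_{0,i}$.
Hence $\mathcal E_0:=(E_{0,1},\ldots,E_{0,N})$ is a partition of $\R^{n+1}$
\cite[Proposition 3.62]{AFP}, and $\sigma_{\mathcal E_0}\leq\Ha^n\lfloor_{\Gamma_0}$. Set
\begin{equation*}
Q:=U_{1/\e}\times(0,\infty),\qquad Q':=U_{1+1/\e}\times(-1,\infty).
\end{equation*}
We call a partition $\mathcal F$ of $\R^{n+2}$ {\it admissible} if each $F_i$ agrees with
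$E_{0,i}\times\R$ a.e.\ outside $Q$. Outside the closure $\overline Q$ we then have
$\sigma_{\mathcal F}=\sigma_{\mathcal E_0}\otimes\Le^1$ and $a=1$.

\begin{prop}\label{minimizer}
There is an admissible partition $\mathcal F$ such that $\sigma:=\sigma_{\mathcal F}$
satisfies
\begin{equation}\label{soliton}
\int(S\cdot DY+H\cdot Y)\,d\sigma=0\quad\mbox{for all }Y\in C^1_c(Q;\R^{n+2}),
\end{equation}
\begin{equation}\label{key}
\int\big(\e^{-1}a\,\partial_z\psi+H\cdot\nabla\psi-|H|^2\psi\big)\,d\sigma\geq0
\quad\mbox{for all }\psi\in C^1_c(\R^{n+2};\R^+).
\end{equation}
\end{prop}
\begin{proof}
Let $w:=\exp(-z/\e)$ and minimize $I(\mathcal F):=\int_{Q'}w\,d\sigma_{\mathcal F}$ among
admissible partitions. The cylinder over $\mathcal E_0$ has finite energy. Along a
minimizing sequence, $\sigma_{\mathcal F}$ is locally bounded in $Q'$ and is fixed outside
$\overline Q\subset Q'$. By Section \ref{partitions}, a minimizer $\mathcal F$ exists.

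Let $Y\in C^1_c(\R^{n+2};\R^{n+2})$ and $\Psi_s(p):=p+sY(p)/w(p)$, which is a
diffeomorphism for small $s$. Suppose that $\Psi_s(\mathcal F)$ is admissible for all small
$s\geq0$. Its interface measure differs from $\sigma$ only in
$\overline Q\cap\spt Y$, so the change of $I$ equals the change of weighted area in any
ball containing $\spt Y$. The area formula and minimality give
\begin{equation}\label{onesided}
\begin{split}
0\leq\frac{d}{ds}I(\Psi_s(\mathcal F))\Big|_{s=0+}
&=\int\Big(w\,S\cdot D\frac Yw+Dw\cdot\frac Yw\Big)\,d\sigma\\
&=\int(S\cdot DY+H\cdot Y)\,d\sigma.
\end{split}
\end{equation}
If $\spt Y\subset Q$, this applies to both $Y$ and $-Y$, which proves \eqref{soliton}.

Now let $Y=\psi\ve$ with $\psi\geq0$, and make no assumption on the position of $\spt\psi$.
For $s\geq0$, the map $\Psi_s^{-1}$ preserves $x$ and does not increase $z$. It therefore
maps the complement of $Q$ into itself. On this complement $\chi_{F_i}$ depends only on $x$,
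so $\Psi_s(\mathcal F)$ is admissible. By \eqref{algebra}, inequality \eqref{onesided}
divided by $\e$ is \eqref{key}.
\end{proof}

\subsection{Approximate flows and their estimates}
For $t\geq0$, let $F^\e_{i,t}:=F_i-(t/\e)\ve$ and let $\sigma^\e_t$ be the interface measure
of this translated partition. Let $Z:=\R^{n+1}\times(-1,0)$, and fix
$\eta\in C^1_c((-1,0);\R^+)$ with $\int\eta\,dz=1$. We define measures $\mu^\e_t$ on
$\R^{n+1}$ and functions $u^\e_i$, $K^\e$ by
\begin{gather*}
\mu^\e_t(\phi):=\int\phi(x)\eta(z)\,a\,d\sigma^\e_t,\qquad
u^\e_i(x,t):=\int\eta(z)\chi_{F^\e_{i,t}}(x,z)\,dz,\\
K^\e(t):=\int_Z\Omega|H|^2\,d\sigma^\e_t.
\end{gather*}
Since $Z$ does not meet $\overline Q$, the initial values are
\begin{equation}\label{initial}
\mu^\e_0=\sigma_{\mathcal E_0},\qquad u^\e_i(\cdot,0)=\chi_{E_{0,i}}.
\end{equation}

\begin{lemma}\label{estimates}
For $\phi\in C^1_c(\R^{n+1}\times\R^+;\R^+)$ and $\zeta\in C^1_c(\R^{n+1})$,
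\begin{gather}
\frac d{dt}\mu^\e_t(\phi(\cdot,t))\leq B^\e(t):=\int\eta\,
\big(a\,\partial_t\phi+H\cdot\nabla\phi-|H|^2\phi\big)\,d\sigma^\e_t,\label{approxB}\\
\Big|\frac d{dt}\int\zeta\,u^\e_i\,dx\Big|\leq\int\eta\,|\zeta||H|\,d\sigma^\e_t.
\label{approxU}
\end{gather}
Moreover, for $t\geq0$ and $0\leq t_1<t_2$,
\begin{gather}
\mu^\e_t(\Omega)\leq m(t),\qquad\int_0^tK^\e\,ds\leq2m(t),\qquad
\int_Z\Omega\,d\sigma^\e_t\leq m(t)+\e^2K^\e(t),\label{bounds}\\
\int_{t_1}^{t_2}\!\!\int\eta\,\Omega|H|\,d\sigma^\e_t\,dt\leq
\sqrt2\,m(t_2)\,(t_2-t_1+2\e^2)^{1/2}.\label{speed}
\end{gather}
\end{lemma}
\begin{proof}
We have $\mu^\e_t(\phi(\cdot,t))=\int\psi\,a\,d\sigma$ with
$\psi:=\phi(x,t)\eta(z-t/\e)$. Differentiating in $t$ gives
$\mu^\e_t(\partial_t\phi)-\e^{-1}\int a\,\partial_z\psi\,d\sigma$, and \eqref{key} gives
\eqref{approxB}. In the same way, the derivative in \eqref{approxU} equals
$-\e^{-1}\int_{F^\e_{i,t}}\partial_z(\zeta\eta)$. By the Gauss--Green formula,
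\eqref{interface} and $|\nu\cdot\ve|=\e|H|$,
\begin{equation}\label{vertical}
\|\partial_z\chi_{F^\e_{i,t}}\|\leq\e|H|\,\sigma^\e_t,
\end{equation}
and \eqref{approxU} follows.

The function $\Omega$ is $\sigma$-integrable on each set $\{|z|<L\}$, because $\sigma$ is
locally finite and equals $\sigma_{\mathcal E_0}\otimes\Le^1$ where $|x|>1/\e$. Also
$|H|\leq1/\e$. By a cut-off in $x$, \eqref{key} holds for $\psi=\Omega(x)\eta(z-t/\e)$, and
so \eqref{approxB} holds for $\phi=\Omega$. By \eqref{algebra},
\begin{equation*}
H\cdot\nabla\Omega\leq c_1\Omega\sqrt a\,|H|\leq\tfrac12\Omega|H|^2+\tfrac12c_1^2\,\Omega\,a.
\end{equation*}
Thus
$\frac d{dt}\mu^\e_t(\Omega)+\frac12\sigma^\e_t(\eta\Omega|H|^2)\leq
\frac12c_1^2\mu^\e_t(\Omega)$. Gronwall's inequality and \eqref{initial} yield
\begin{equation}\label{energy}
\int\eta\,\Omega\,a\,d\sigma^\e_t+\frac12\int_0^t\!\!\int\eta\,\Omega|H|^2\,d\sigma^\e_s\,ds
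\leq m(t).
\end{equation}
This holds for every choice of $\eta$. By Fatou's lemma, it also holds with
$\chi_{(-1,0)}$ in place of $\eta$. Together with $1=a+\e^2|H|^2$, these two forms of
\eqref{energy} give \eqref{bounds}. Finally, \eqref{energy} gives
$\int_{t_1}^{t_2}\sigma^\e_t(\eta\Omega)\,dt\leq m(t_2)(t_2-t_1+2\e^2)$ and
$\int_{t_1}^{t_2}\sigma^\e_t(\eta\Omega|H|^2)\,dt\leq2m(t_2)$. The Cauchy--Schwarz
inequality then proves \eqref{speed}.
\end{proof}

\section{Existence of limit measures}\label{limit}
\begin{prop}\label{helly}
There are a sequence $\e_j\to0$, Radon measures $\mu_t$ and functions $u_i(\cdot,t)$ such
that, for every $t\geq0$, $\mu^{\e_j}_t\to\mu_t$ as measures and
$u^{\e_j}_i(\cdot,t)\to u_i(\cdot,t)$ weakly-$*$ in $L^\infty(\R^{n+1})$. They satisfy
$\mu_t(\Omega)\leq m(t)$ and, for $0\leq t_1<t_2$,
\begin{equation}\label{holder}
\int\Omega\,|u_i(x,t_2)-u_i(x,t_1)|\,dx\leq\sqrt2\,m(t_2)\sqrt{t_2-t_1}.
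\end{equation}
\end{prop}
\begin{proof}
Let $\zeta\in C^1_c(\R^{n+1};\R^+)$. The functions $t\mapsto\mu^\e_t(\zeta)$ and
$t\mapsto\int\zeta u^\e_i\,dx$ are bounded on $[0,T]$ uniformly in $\e$. By \eqref{approxB}
and \eqref{approxU}, their derivatives are at most
$C(\zeta)\,\sigma^\e_t(\eta\Omega|H|)$. By \eqref{speed}, their total variations on $[0,T]$
are therefore uniformly bounded. Helly's selection theorem and a diagonal argument give a
sequence along which they converge at every $t\geq0$, for a countable dense family of
$\zeta$. Since $\mu^\e_t(\Omega)\leq m(t)$ and $0\leq u^\e_i\leq1$, the asserted convergence
and the mass bound follow. To obtain \eqref{holder}, integrate \eqref{approxU} for
$\zeta\in C^1_c$ with $|\zeta|\leq\Omega$, use \eqref{speed}, let $j\to\infty$ and take the
supremum over $\zeta$.
\end{proof}

From now on we write $\sigma^j_t$, $\mu^j_t$, $K^j$, $B^j$ for the objects with $\e=\e_j$.
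In an integral with respect to $\sigma^j_t$, the vector $H$ is formed with $\e_j$. Call
$t>0$ {\it good} if $\liminf_jK^j(t)<\infty$. By \eqref{bounds} and Fatou's lemma,
\begin{equation}\label{goodtimes}
\int_0^T\liminf_{j\to\infty}K^j(t)\,dt\leq2m(T),
\end{equation}
so a.e.\ $t$ is good.

\section{Integrality theorem}\label{integrality}
\begin{thm}\label{slab}
Let $t>0$, and suppose that $K^j(t)$ is bounded along a subsequence.
\begin{itemize}
\item[(1)] The measure $\mu_t$ is the weight of an integral varifold $V_t$. This varifold
has generalized mean curvature $h$, which is $\mu_t$-a.e.\ perpendicular to the tangent
plane.
\item[(2)] Along a further subsequence, for all $g\in C_c(\R^{n+1};\R^{n+1})$ and all
continuous $\phi\geq0$ on $\R^{n+1}$,
\begin{equation*}
\mu_t(h\cdot g)=\lim_j\sigma^j_t(\eta\,H\cdot g),\qquad
\mu_t(\phi|h|^2)\leq\liminf_j\sigma^j_t(\eta\,\phi|H|^2).
\end{equation*}
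\item[(3)] There is a partition $\mathcal G$ of $\R^{n+1}$ with $u_i(\cdot,t)=\chi_{G_i}$
a.e.\ and $\sigma_{\mathcal G}\leq\mu_t$.
\end{itemize}
\end{thm}
\begin{proof}
Let $W_j$ be the unit density $(n+1)$-varifold in $Z$ with weight
$\sigma^j_t\lfloor_Z$. By \eqref{bounds}, these weights are locally uniformly bounded.
Since $t>0$, each compact subset of $Z$ lies in the translate $Q-(t/\e_j)\ve$ for large $j$.
There $H$ is the generalized mean curvature of $W_j$, by \eqref{soliton}, and its $L^2$ norm
is controlled by $K^j(t)$. By Theorem \ref{allard}, a subsequence converges to an integral
varifold $W$ in $Z$.

Apply Lemma \ref{pairs} to the measures $W_j$, on the space of pairs $(p,S)$, and to the
functions $H$. We obtain a limit $\bar H\in L^2_{loc}(W)$. As $W$ is integral, $\bar H$ may
be regarded as a function of $p$ alone. The three identities
\begin{equation*}
\delta W_j(Y)=-\int H\cdot Y\,dW_j,\qquad\int H\cdot SY\,dW_j=0,\qquad
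|S^\perp\ve|^2=\e_j^2|H|^2
\end{equation*}
hold for $Y\in C^1_c(Z;\R^{n+2})$ and large $j$. In the limit, they show that $\bar H$ is the
generalized mean curvature of $W$ and that
\begin{equation}\label{perp}
S\bar H=0,\qquad S\ve=\ve\qquad W\mbox{-a.e.}
\end{equation}
In particular $\bar H\cdot\ve=0$, and so
$\int\partial_z\psi\,d\|W\|=\delta W(\psi\ve)=0$ for all $\psi\in C^1_c(Z)$. Thus $\|W\|$ is
the product of a measure on $\R^{n+1}$ with $\Le^1\lfloor_{(-1,0)}$. For
$\phi\in C_c(\R^{n+1})$, we have
$\mu_t(\phi)=\lim_j\int\phi\,\eta\,|S\ve|^2\,dW_j=\|W\|(\phi\eta)$. Hence
\begin{equation}\label{product}
\|W\|=\mu_t\otimes\Le^1\lfloor_{(-1,0)}.
\end{equation}

By Theorem \ref{rect}, \eqref{perp} and Fubini's theorem, for $\mu_t$-a.e.\ $x$ and a.e.\
$z$, the measure $\|W\|$ has at $(x,z)$ a tangent plane of the form $T\times\R$ with integer
multiplicity $\theta$. Use a product $\psi_1(x)\psi_2(z)$ as test function in
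\eqref{tangent}. By \eqref{product}, $\mu_t$ has the tangent plane $T$ with multiplicity
$\theta$ at $x$. Theorem \ref{rect} now provides $V_t$. Define
\begin{equation*}
h(x):=\int\eta(z)\bar H(x,z)\,dz.
\end{equation*}
By \eqref{perp}, $h$ is horizontal and perpendicular to $T$. For
$g\in C^1_c(\R^{n+1};\R^{n+1})$ and $S=T\times\R$ we have
$S\cdot D(\eta g)=\eta\,T\cdot\nabla g$. Therefore
\begin{equation*}
\delta V_t(g)=\delta W(\eta g)=-\int\eta\,\bar H\cdot g\,d\|W\|=-\int h\cdot g\,d\mu_t,
\end{equation*}
which proves (1). Claim (2) follows from Lemma \ref{pairs} and Jensen's inequality
$|h|^2\leq\int\eta|\bar H|^2\,dz$.

For (3), pass to a subsequence along which the partitions $(F^{\e_j}_{i,t})_i$ converge in
$L^1_{loc}(Z)$. By \eqref{vertical}, the limit does not depend on $z$, so it has the form
$(G_i\times(-1,0))_i$. Then $u_i(\cdot,t)=\chi_{G_i}$ by the definition of $u^\e_i$. Lower
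semicontinuity gives $\sigma_{\mathcal G}\otimes\Le^1\leq\|W\|$ in $Z$, and \eqref{product}
gives $\sigma_{\mathcal G}\leq\mu_t$.
\end{proof}

This defines $V_t$ for every good $t$. Note that $V_t$ and $h$ are determined by $\mu_t$,
and do not depend on the subsequence. For the other $t>0$, let $V_t$ be any varifold with
weight $\mu_t$, and set $V_0:=|\Gamma_0|$. The map $t\mapsto\mu_t$ is Borel, being a pointwise
limit of continuous maps. The tangent planes and $h$ are obtained from $\mu_t$ by
differentiation of measures, so they are measurable in $(x,t)$.

\section{Proof of Brakke's inequality}\label{brakke}
\begin{proof}[Proof of Theorem \ref{flow}]
Claim (1) holds by definition. At a good time, Theorem \ref{slab} applied to a subsequence
realizing $\liminf_jK^j(t)$ gives
$\mu_t(\Omega|h|^2)\leq(\max\eta)\liminf_jK^j(t)$. With \eqref{goodtimes} and Proposition
\ref{helly}, this proves (2) and (3).

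For (4), fix $\phi$, $t_1<t_2$ and $\kappa>0$. At good times, let $B(t)$ be the inner integral
on the right of \eqref{brakkeineq}. We have $|\partial_t\phi|+|\nabla\phi|\leq C\Omega$. By
\eqref{algebra}, Young's inequality and $\mu^j_t(\Omega)\leq m(t_2)$, there is $C_\kappa$
independent of $j$ such that
\begin{equation}\label{penalty}
B^j(t)-\kappa K^j(t)\leq C_\kappa-\frac\kappa2K^j(t)\quad\mbox{for }t\in[t_1,t_2].
\end{equation}
We claim that at every good time $t\in[t_1,t_2]$,
\begin{equation}\label{usc}
\limsup_{j\to\infty}\big(B^j(t)-\kappa K^j(t)\big)\leq B(t).
\end{equation}
We may assume that the left side is not $-\infty$, and choose a subsequence which realizes
it. By \eqref{penalty}, $K^j(t)$ is bounded along this subsequence. Theorem \ref{slab} (2)
with $g=\nabla\phi(\cdot,t)$, together with
$\mu^j_t(\partial_t\phi)\to\mu_t(\partial_t\phi)$, gives $\limsup_jB^j(t)\leq B(t)$ along a
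further subsequence. Since $K^j\geq0$, \eqref{usc} follows.

By \eqref{approxB} and \eqref{bounds},
\begin{equation*}
\mu^j_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\leq
\int_{t_1}^{t_2}(B^j-\kappa K^j)\,dt+2\kappa\,m(t_2).
\end{equation*}
The integrand is at most $C_\kappa$, so Fatou's lemma applies. Letting $j\to\infty$, using
\eqref{usc}, and then letting $\kappa\to0$, we obtain
\begin{equation}\label{brakkemu}
\mu_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}B(t)\,dt.
\end{equation}
We have $\mu_t=\|V_t\|$ for $t>0$ and $\mu_0=\sigma_{\mathcal E_0}\leq\|V_0\|$. Hence
\eqref{brakkemu} implies \eqref{brakkeineq}, also when $t_1=0$.
\end{proof}

\section{Proof of Proposition \ref{support} and Theorem \ref{grainthm}}\label{grains}
For $t<s$, let
$\rho_{(y,s)}(x,t):=(4\pi(s-t))^{-n/2}\exp\big(-|x-y|^2/(4(s-t))\big)$.

\begin{lemma}\label{gauss}
If $(y,s)\in\spt\mu$ and $0\leq t<s$, then $\|V_t\|(\rho_{(y,s)}(\cdot,t))\geq1$.
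\end{lemma}
\begin{proof}
We first derive Huisken's monotonicity. Let $\rho$ be one of the above kernels. On a compact
time interval before its pole, $\rho$ and its derivatives up to second order are bounded by
$C\Omega$, because of \eqref{omega}. By Theorem \ref{flow} (3) and a cut-off, we may
therefore use $\rho$ in \eqref{brakkeineq}, and $\nabla\rho$ in the definition of $h$. At good
times this gives $\int(h\cdot\nabla\rho+S\cdot\nabla^2\rho)\,dV_t=0$, and
$h\cdot\nabla\rho=h\cdot S^\perp\nabla\rho$ by Theorem \ref{slab} (1). Hence
\begin{align*}
\int(\partial_t\rho+h\cdot\nabla\rho-|h|^2\rho)\,d\|V_t\|
&=\int(\partial_t\rho+S\cdot\nabla^2\rho+2h\cdot S^\perp\nabla\rho-|h|^2\rho)\,dV_t\\
&\leq\int\Big(\partial_t\rho+S\cdot\nabla^2\rho+\frac{|S^\perp\nabla\rho|^2}{\rho}\Big)\,dV_t.
\end{align*}
The last integrand vanishes identically, by direct computation. Thus
$\|V_t\|(\rho(\cdot,t))$ is nonincreasing in $t$.

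Every neighborhood of $(y,s)$ has positive $\mu$ measure. It therefore contains a point
$(y',s')$ such that $s'>t$ is good and $\|V_{s'}\|$ has a tangent plane at $y'$ with
multiplicity at least $1$. By monotonicity and \eqref{tangent},
\begin{equation*}
\liminf_{\tau\downarrow0}\|V_t\|(\rho_{(y',s'+\tau)}(\cdot,t))\geq
\liminf_{\tau\downarrow0}\|V_{s'}\|(\rho_{(y',s'+\tau)}(\cdot,s'))\geq1.
\end{equation*}
By dominated convergence, $\|V_t\|(\rho_{(y',s')}(\cdot,t))$ is continuous in $(y',s')$ for
$s'>t$. Letting $(y',s')\to(y,s)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
Let $t>0$ and $x\notin\Sigma_t$. There is an open ball $U\ni x$ with $\|V_s\|(U)=0$ for a.e.\
$s$ near $t$. Apply \eqref{brakkeineq} from such a time $s<t$, with test functions supported
in $U$. This gives $\|V_t\|(U)=0$, and so $\spt\|V_t\|\subset\Sigma_t$.

Next let $0<r\leq\min\{1,\sqrt t\}$ and
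$A_r:=\{\xi\in\R^{n+1}:{\rm dist}(\xi,\Sigma_t)<r\}$. For $\xi\in A_r$, choose
$y\in\Sigma_t$ with $|\xi-y|<r$. Since $|x-\xi|^2\leq2|x-y|^2+2r^2$, Lemma \ref{gauss} gives
\begin{equation*}
(4\pi r^2)^{n/2}\leq\int\exp\Big(\frac14-\frac{|x-\xi|^2}{8r^2}\Big)\,d\|V_{t-r^2}\|(x).
\end{equation*}
Multiply by $\Omega(\xi)$, use $\Omega(\xi)\leq\Omega(x)\exp(c_1|x-\xi|)$ on the right, and
integrate over $\xi\in A_r$. The resulting integral in $\xi$ on the right is at most
$C(n,c_1)r^{n+1}$. Hence
\begin{equation}\label{tube}
\int_{A_r}\Omega\,d\xi\leq C(n,c_1)\,m(t)\,r.
\end{equation}
Take a maximal family of disjoint open balls of radius $r$ centered on
$\Sigma_t\cap B_R$. By \eqref{tube}, it has at most $Cr^{-n}$ members, with $C$ independent of
$r$. The concentric balls of radius $2r$ cover $\Sigma_t\cap B_R$. Letting $r\to0$ gives
$\Ha^n(\Sigma_t\cap B_R)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grainthm}]
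We first show that $\Sigma_0\subset\Gamma_0$. Let $2d:={\rm dist}(y_0,\Gamma_0)>0$. For
$y\in U_d(y_0)$ and $x\in\Gamma_0$ we have $|x-y|\geq|x-y_0|/2\geq d$. Thus, for $0<s\leq1$,
\begin{equation*}
\|V_0\|(\rho_{(y,s)}(\cdot,0))\leq(4\pi s)^{-n/2}\exp\Big(-\frac{d^2}{8s}\Big)
\int_{\Gamma_0}\exp\Big(-\frac{|x-y_0|^2}{32}\Big)\,d\Ha^n(x).
\end{equation*}
The right side is less than $1$ for all $s$ below some $s_0>0$. By Lemma \ref{gauss},
$\mu(U_d(y_0)\times[0,s_0))=0$, so $y_0\notin\Sigma_0$.

Let $O$ be the complement of $\spt\mu\cup(\Gamma_0\times\{0\})$ in $\R^{n+1}\times\R^+$. It is
relatively open. The complement of its time slice is $\Gamma_0$ at $t=0$ and $\Sigma_t$ for
$t>0$. By Proposition \ref{support}, each of these sets is $\Le^{n+1}$-null.

Let $U\times J\subset O$, where $U$ is an open ball and $J$ is a relatively open interval in
$\R^+$. Almost every $t\in J$ is good and satisfies $\mu_t(U)=0$. For such $t$, Theorem
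\ref{slab} (3) shows that $(u_1,\ldots,u_N)(\cdot,t)$ is a.e.\ equal on $U$ to one of the
standard basis vectors of $\R^N$. By the continuity \eqref{holder}, this holds for all
$t\in J$, with the same basis vector. Let $S(i)$ be the union of all such sets $U\times J$ for
which this vector is the $i$-th one, and let $E_i(t):=\{x:(x,t)\in S(i)\}$. The sets $S(i)$ are
open and disjoint, their union is $O$, and
\begin{equation}\label{identify}
\chi_{E_i(t)}=u_i(\cdot,t)\quad\Le^{n+1}\mbox{-a.e., for every }t\geq0.
\end{equation}
This proves (2), (5) and the first equality in (3), and (6) is \eqref{holder}. At $t=0$, the
$E_i(0)$ and the $E_{0,i}$ are two decompositions of $\R^{n+1}\setminus\Gamma_0$ into disjoint
open sets. They agree a.e.\ by \eqref{initial} and \eqref{identify}, so they coincide. For
every $t\geq0$, the complement of $\cup_iE_i(t)$ has no interior points, and therefore equals
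$\cup_i\partial E_i(t)$. This completes (1) and (3).

At good times, (4) follows from Theorem \ref{slab} (3), \eqref{identify} and
\eqref{interface}. For an arbitrary $t\geq0$, take good times $s_k\downarrow t$ and
$\phi\in C^1_c(\R^{n+1};\R^+)$. By (6), the lower semicontinuity of perimeter and
\eqref{brakkeineq},
\begin{equation*}
\frac12\sum_l\|\nabla\chi_{E_l(t)}\|(\phi)\leq\liminf_{k\to\infty}\|V_{s_k}\|(\phi)
\leq\|V_t\|(\phi).
\end{equation*}
Together with \eqref{interface}, this proves (4).
\end{proof}

\section{Additional comments}\label{comments}
\subsection{The initial trace}
The flow satisfies $\|V_t\|\to\sigma_{\mathcal E_0}$ as $t\downarrow0$. The upper bound is
\eqref{brakkemu} with $t_1=0$, and the lower bound follows from Theorem \ref{grainthm} (4) and
(6). Thus no area is lost at time $0$ on the reduced boundaries of the grains, while the rest of
$\Gamma_0$ disappears immediately. Such a loss of interior boundaries is also allowed, and
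expected, in \cite[Sections 4.3 and 10]{KimT}.

\subsection{Regularity}
The partial regularity statement \cite[Theorem 3.6]{KimT} assumes unit density and is an
application of the general theory of \cite{Brakke,KasaiT,Treg}. That theory does not depend on
how the flow was constructed, and it applies to the present flow under the same assumption. We
do not claim that the present flow coincides with the one of \cite{KimT}, since solutions are
not unique in general.

\end{document}
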